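\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\eps}{\varepsilon}
\title{The optimal constant for bipartite $C_4$-free subgraphs of $C_{2k}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $c_k$ for the largest proportion of the edges of a $C_{2k}$-free graph that can always be kept in a bipartite $C_4$-free subgraph. A theorem of K\"uhn and Osthus gives $c_k\ge\frac1{2(k-1)}$. Gr\'osz, Methuku and Tompkins proved that $c_k\le\left(1-\frac1{2^{k-1}}\right)\frac1{k-1}$, which is sharp for $k=2$ and $k=3$. We show that their bound is the exact value of $c_k$ for every sufficiently large $k$.

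More generally, for large $k$ and every $b\ge2$, the optimal proportion for $b$-colorable $C_4$-free subgraphs is $\left(1-\frac1{b^{k-1}}\right)\frac1{k-1}$. It follows that, for large $k$, the theorem of K\"uhn and Osthus holds without the assumption that the graph is bipartite.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We write $e(G)$ for the number of edges of $G$ and $N(v)$ for the neighborhood of a vertex $v$. The length of a path is its number of edges. A graph is $F$-free if it has no subgraph isomorphic to $F$, and $\ex(n,\mathcal F)$ is the Tur\'an number of a family $\mathcal F$.

Gy\H ori \cite{Gy} showed that the $4$-cycles of a bipartite $C_6$-free graph can be destroyed by deleting at most half of its edges. This was extended to longer cycles as follows.

\begin{thm}[K\"uhn and Osthus \cite{KO}]\label{thm:KO}
For $k\ge3$, every bipartite $C_{2k}$-free graph $G$ has a $C_4$-free subgraph with at least $\frac{e(G)}{k-1}$ edges.
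\end{thm}

The graphs $K_{k-1,m}$ with $m\to\infty$ show that this is sharp. For $k=3$, F\"uredi, Naor and Verstra\"ete \cite{FNV} proved that $G$ need not be bipartite.

Let $c_k$ be the largest number for which every $C_{2k}$-free graph $G$ has a bipartite $C_4$-free subgraph with at least $c_ke(G)$ edges. Applying Theorem~\ref{thm:KO} to a maximum cut gives $c_k\ge\frac1{2(k-1)}$. Gy\H ori, Kensell and Tompkins \cite{GKT} obtained the better bound $c_3\ge\frac38$. In the other direction, the following is known.

\begin{thm}[Gr\'osz, Methuku and Tompkins \cite{GMT}]\label{thm:GMT}
For every $k\ge2$ we have $c_k\le\left(1-\frac1{2^{k-1}}\right)\frac1{k-1}$.
\end{thm}

Thus $c_2=\frac12$ and $c_3=\frac38$. As far as we know, no other value of $c_k$ has been determined, and the ratio of the two general bounds tends to $2$. Our main result closes this gap for all but finitely many $k$.

\begin{thm}\label{thm:main}
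There is an absolute constant $k_0$ such that for every $k\ge k_0$,
\[
c_k=\left(1-\frac1{2^{k-1}}\right)\frac1{k-1}.
\]
\end{thm}

This is the case $b=2$ of the next theorem, in which $k_0$ does not depend on $b$.

\begin{thm}\label{thm:colors}
Let $k\ge k_0$ and $b\ge2$. Every $C_{2k}$-free graph $G$ has a $b$-colorable $C_4$-free subgraph with at least $\left(1-\frac1{b^{k-1}}\right)\frac{e(G)}{k-1}$ edges. The coefficient of $e(G)$ is best possible.
\end{thm}

Fixing $G$ and letting $b\to\infty$ removes the bipartiteness assumption from Theorem~\ref{thm:KO}.

\begin{cor}
For $k\ge k_0$, every $C_{2k}$-free graph $G$ has a $C_4$-free subgraph with at least $\frac{e(G)}{k-1}$ edges. In particular, $\ex(n,C_{2k})\le(k-1)\ex(n,\{C_4,C_{2k}\})$.
\end{cor}

The constant $k_0$ is effective but very large, and we have not tried to optimize it. Our proof does not determine $c_k$ for $4\le k<k_0$.

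The paper \cite{GMT} also bounds the corresponding constant for bipartite subgraphs of girth greater than $2k$. That problem behaves differently: by a result of Conlon, Mulrenin and Pohoata \cite{CMP}, the constant is $0$ when $k=5$. See also the recent density version of the girth Ramsey theorem \cite{DGR}.

The lower bound in Theorem~\ref{thm:colors} rests on a structural result. To state it, we fix
\[
\eps=10^{-3}\qquad\text{and}\qquad T=10^8k
\]
for the rest of the paper. A pair of distinct vertices is \emph{heavy} if it has at least $T$ common neighbors. For an edge $xy$, let
\[
S(x,y)=\{s\in N(y)\setminus\{x\}:\{s,x\}\text{ is heavy}\},\qquad
h(xy)=|S(x,y)|+|S(y,x)|.
\]
The edge $xy$ is \emph{rich} if there are $T$ internally vertex-disjoint paths of length $3$ from $x$ to $y$. It is \emph{light} if it is not rich and $h(xy)\le(1-\eps)k$. A \emph{star} is a nonempty set of edges with a common endpoint. A star is \emph{closed} if no $C_4$ contains exactly one of its edges.

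\begin{thm}\label{thm:structure}
If $k$ is sufficiently large, then every $C_{2k}$-free graph with at least one edge has a light edge or a closed star with at most $k-1$ edges.
\end{thm}

This explains the constant in Theorem~\ref{thm:main}. One edge of a closed star can always be kept without creating a $C_4$, and a random two-coloring of the vertices cuts some edge of a star of size $k-1$ with probability $1-2^{1-k}$. We will see that light edges can be kept at a slightly better rate.

Two of our starting points come from earlier work. Coloring the vertices at random before removing the $4$-cycles is the approach of \cite{GKT}. Lengthening a cycle by attaching $4$-cycles to it underlies the proofs of Theorem~\ref{thm:KO} in \cite{KO} and \cite{GMT}.

\emph{Organization of the paper.} Section~\ref{sec:structure} contains three lemmas about paths and the proof of Theorem~\ref{thm:structure}. In Section~\ref{sec:subgraphs} we deduce Theorem~\ref{thm:colors}, and with it Theorem~\ref{thm:main}. Throughout, $k$ is assumed to be sufficiently large.

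\section{Path lemmas and proof of Theorem~\ref{thm:structure}}\label{sec:structure}

When $\{x,y\}$ is heavy, we write $x*y$ for a path of length $2$ from $x$ to $y$ whose middle vertex is not yet specified. In a cycle of length $2k$, such middle vertices can be chosen greedily at the end, because $T>2k$. So we only have to check that the specified vertices are distinct.

The first lemma is the standard fact that a maximum matching has no augmenting path, stated in the form we need.

\begin{lem}\label{lem:walk}
Let $(A_i)_{i\in I}$ be a finite family of subsets of a finite set $\Omega$. Fix a maximum matching in the bipartite graph joining each $i\in I$ to the elements of $A_i$, and let $i_0\in I$ be unmatched. For $j=1,2,\dots$, choose any $\omega_j\in A_{i_{j-1}}\setminus\{\omega_1,\dots,\omega_{j-1}\}$, and let $i_j$ be its partner in the matching. Then, as long as $\omega_j$ can be chosen, its partner exists and differs from $i_0,\dots,i_{j-1}$, and $\omega_j\in A_{i_{j-1}}\cap A_{i_j}$.
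\end{lem}

\begin{proof}
If $\omega_j$ were the first chosen element without a partner, then $i_0\omega_1i_1\dots i_{j-1}\omega_j$ would be an augmenting path. Distinct elements have distinct partners, and none of these is $i_0$.
\end{proof}

An unmatched index exists whenever $|I|>|\Omega|$. For a set $X$ of vertices and an edge $xy$, put
\[
h_X(xy)=|S(x,y)\cap X|+|S(y,x)\cap X|.
\]

\begin{lem}\label{lem:cover}
Let $G$ be $C_{2k}$-free and let $X$ be a set of at most $6k$ vertices. There is a set $W\supseteq X$ of at most $10^3k$ vertices such that $h_X(e)<0.95k$ for every edge $e$ disjoint from $W$.
\end{lem}

\begin{proof}
Take a maximal matching among the edges $e$ that are disjoint from $X$ and satisfy $h_X(e)\ge0.95k$. If it has fewer than $400k$ edges, we obtain $W$ by adding its vertices to $X$. Suppose that it has at least $400k$ edges. Name them $x_iy_i$ in such a way that the sets
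\[
B_i=S(x_i,y_i)\cap X,\qquad B_i'=S(y_i,x_i)\cap X
\]
satisfy $|B_i|\ge|B_i'|$. A vertex of $B_i$ is adjacent to $y_i$ and forms a heavy pair with $x_i$. A vertex of $B_i'$ forms a heavy pair with $y_i$.

We have $|B_i|\ge0.475k$. Say that $i$ has type 1 if $|B_i|\ge0.52k$, and type 2 otherwise. In type 2 we have $|B_i|\ge|B_i'|\ge0.43k$. At least $200k$ indices have the same type. By averaging, there are a vertex $a\in X$ and a set $I$ of indices of this type such that $a\in B_i$ for all $i\in I$ and
\[
|I|\ge200k\cdot\frac{0.475k}{6k}>12k.
\]
In particular, $a$ is adjacent to $y_i$ for every $i\in I$.

Apply Lemma~\ref{lem:walk} with $\Omega=X\times\{1,2\}$ and $A_i=(B_i\times\{1\})\cup(B_i'\times\{2\})$. As $|I|>|\Omega|$, there is an unmatched index $i_0$. Starting at $y_{i_0}$, we build a path from the following moves:
\begin{align*}
&y_i\,s\,y_j && (s\in B_i\cap B_j), &&\text{of length }2;\\
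&y_i\,s*x_j\,y_j && (s\in B_i\cap B_j), &&\text{of length }4;\\
&y_i*s*y_j\,x_j*s'*x_n\,y_n && (s\in B_i'\cap B_j',\ s'\in B_j\cap B_n), &&\text{of length }10.
\end{align*}
Each vertex $s$ or $s'$ is chosen to be an unused vertex, other than $a$, of the appropriate set of the current index. Lemma~\ref{lem:walk} then supplies the next index, which is new.

In type 1, we reach total length $2k-2$ using moves of length $4$ and at most one move of length $2$. This takes at most $k/2+1$ vertices of $X$. In type 2, we use moves of length $10$ and at most four moves of length $2$. This takes at most $0.4k+4$ vertices of $X$. In both cases the sets we choose from are large enough. Joining the two ends of the path to $a$ gives a $C_{2k}$, a contradiction.
\end{proof}

Let $U$ be a set of at most $2k$ vertices, let $a\in U$, and let $Z$ be a nonempty subset of $N(a)\setminus U$. For $z\in Z$ put
\[
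L(z)=(N(z)\cap U)\setminus\{a\},\qquad R(z)=S(z,a)\cap U.
\]
Thus each vertex of $R(z)$ is adjacent to $a$ and forms a heavy pair with $z$. We call $(a,U,Z)$ a \emph{fan} if $|L(z)|+|R(z)|\ge(1-2\eps)k$ for all $z\in Z$. A fan provides cycles of almost the forbidden length. The next lemma shows that this severely restricts the paths that can be attached to it.

\begin{lem}\label{lem:fan}
Let $G$ be a $C_{2k}$-free graph without light edges, and let $(a,U,Z)$ be a fan in $G$. There is a set $W\supseteq U$ of at most $2\cdot10^6k$ vertices such that the first edge of every path of length $3$ or $5$ from a vertex of $Z$ to $a$ has an endpoint in $W$.
\end{lem}

\begin{proof}
Split $Z$ into at most $2/\eps=2000$ classes according to the value of $\lfloor|R(z)|/(\eps k)\rfloor$. It suffices to find a suitable set of at most $10^3k$ vertices for each class, and to take the union. So assume that $Z$ is a single class. Then $l=\min_{z\in Z}|L(z)|$ and $r=\min_{z\in Z}|R(z)|$ satisfy
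\begin{equation}\label{eq:lr}
l+r\ge(1-3\eps)k.
\end{equation}

Fix a maximum matching as in Lemma~\ref{lem:walk}, with $I=Z$, $\Omega=U\times\{1,2\}$ and $A_z=(L(z)\times\{1\})\cup(R(z)\times\{2\})$. Let $X$ consist of $U$ and the matched vertices of $Z$. Then $|X|\le6k$. Let $W$ be the set given by Lemma~\ref{lem:cover}.

Suppose that $P$ is a path of length $3$ or $5$ from $z_0\in Z$ to $a$ whose first edge is disjoint from $W$. Then $z_0$ is unmatched, and at most three inner vertices of $P$ lie in $X$.

We first lengthen $P$, two edges at a time, until its length is at least $10\eps k=0.01k$. We add no vertex of $X$, and we maintain an edge $xy$ of $P$ that is disjoint from $W$. There are two cases.
\begin{itemize}
\item If $xy$ is rich, replace it by a path of length $3$ whose inner vertices avoid $W\cup V(P)$. All three new edges are disjoint from $W$.
\item Otherwise $h(xy)>(1-\eps)k$, since $xy$ is not light, while $h_X(xy)<0.95k$. After exchanging $x$ and $y$ if necessary, $|S(x,y)\setminus X|>0.02k$. Choose $s\in S(x,y)\setminus(X\cup V(P))$, and then a common neighbor $u$ of $x$ and $s$ outside $W\cup V(P)$. Replace $xy$ by $xusy$. The edge $xu$ is disjoint from $W$.
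\end{itemize}
When we stop, $P$ has odd length. Write this length as $2k-(2m+1)$, where $0\le m\le(1-5\eps)k$.

It remains to find a path of length $2m+1$ from $z_0$ to $a$ that avoids the inner vertices of $P$. Call $s\in U$ \emph{forbidden} if it is an inner vertex of $P$, or if $(s,1)$ or $(s,2)$ is matched to an inner vertex of $P$. At most three vertices are forbidden. Starting at $z_0$, we use
\begin{align*}
\text{long moves}\quad&z*s*z' && (s\in R(z)\cap R(z')),\\
\text{short moves}\quad&z\,s\,z' && (s\in L(z)\cap L(z')).
\end{align*}
In each move we choose $s$ to be unused and not forbidden, and Lemma~\ref{lem:walk} supplies a new vertex $z'$, which is not on $P$. The $j$-th vertex $s$ can be chosen in $R(z)$ if $j\le r-3$, and in $L(z)$ if $j\le l-3$. Put $r'=\max\{r-3,0\}$.

If $m\le2r'$, make $\lfloor m/2\rfloor$ long moves, ending at some $z\in Z$. If $m$ is even, finish with the edge $za$. If $m$ is odd, finish with $z*s\,a$, where $s\in R(z)$ is unused and not forbidden. This requires $\lceil m/2\rceil\le r'$ choices of $s$, so it is possible.

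If $m>2r'$, make $r'$ long moves, then $m-2r'$ short moves, and finish with an edge to $a$. This is possible because, by \eqref{eq:lr}, the number of choices of $s$ is
\[
m-r'\le(1-5\eps)k-r+3\le l-2\eps k+3\le l-3.
\]
In either case the new path has length $2m+1$ and forms a $C_{2k}$ with $P$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:structure}}]
Suppose that $G$ is a $C_{2k}$-free graph with at least one edge, with no light edge, and with no closed star of at most $k-1$ edges.

We first find a large fan. Call an edge $xy$ of a cycle $C$ \emph{open} if it is rich or if $S(x,y)\cup S(y,x)\not\subseteq V(C)$. Since no edge is light, every edge lies in a $C_4$, and every edge of a $C_4$ is open. So we may choose a longest cycle $C$ among the even cycles that have length at most $2k-2$ and contain an open edge. Let $U=V(C)$.

With a suitable naming $a,y$ of the ends of an open edge of $C$, there are at least $T-2k$ paths $a\,z\,t_z\,y$ with $z,t_z\notin U$ and with distinct vertices $z$. This is clear if the edge is rich. Otherwise we may assume that there is an $s\in S(a,y)\setminus U$. We then take $t_z=s$ and let $z$ range over the common neighbors of $a$ and $s$ outside $U$. In either case, let $Z$ be the set of these vertices $z$.

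For $z\in Z$, replacing $ay$ by $a\,z\,t_z\,y$ gives an even cycle of length $|U|+2$. This length is not $2k$, so it is at most $2k-2$. By the choice of $C$, the new cycle has no open edge. Hence $az$ is not rich, so $h(az)>(1-\eps)k$, and moreover $S(a,z)\cup S(z,a)\subseteq U\cup\{t_z\}$. Therefore
\[
|L(z)|+|R(z)|\ge h_U(az)\ge(1-\eps)k-2\ge(1-2\eps)k.
\]
Thus $(a,U,Z)$ is a fan with $|Z|\ge T-2k$. Let $W$ be the set given by Lemma~\ref{lem:fan}.

We claim that $R(z)=\emptyset$ for every $z\in Z\setminus W$. Indeed, if $s\in R(z)$, then $z$ and $s$ have a common neighbor $w\notin W$, and the path $zwsa$ contradicts the choice of $W$. So every $z\in Z\setminus W$ has at least $(1-2\eps)k$ neighbors in $U\setminus\{a\}$. By averaging, there is a vertex $a'\in U\setminus\{a\}$ for which $Z'=N(a')\cap(Z\setminus W)$ satisfies
\[
|Z'|\ge\tfrac13|Z\setminus W|>3\cdot10^7k.
\]
Each vertex of $Z'$ is adjacent to both $a$ and $a'$, so it also has at least $(1-2\eps)k$ neighbors in $U\setminus\{a'\}$. Hence $(a',U,Z')$ is a fan. Let $W'$ be the set that Lemma~\ref{lem:fan} gives for it, and put
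\[
W^*=W\cup W',\qquad Z^*=Z'\setminus W^*.
\]
Then $|W^*|\le4\cdot10^6k$ and $|Z^*|>4|W^*|$.

At most $|W^*|$ vertices of $Z^*$ have $k$ or more neighbors in $W^*$. Otherwise, apply Lemma~\ref{lem:walk} to these vertices, with $\Omega=W^*\setminus\{a\}$ and $A_z=N(z)\cap\Omega$. Since $|A_z|\ge k-1$, we obtain a path $z_0s_1z_1\dots s_{k-1}z_{k-1}$, which forms a $C_{2k}$ with $a$.

Also, at most $3|W^*|$ vertices of $Z^*$ are adjacent to a vertex of $W^*$ that has at most three neighbors in $Z^*$. So there is a $z\in Z^*$ with at most $k-1$ neighbors in $W^*$, each of which has at least four neighbors in $Z^*$.

The edges from $z$ to $W^*$ form a star with at most $k-1$ edges, and by assumption this star is not closed. So there is a $4$-cycle $zwvs$ with $s\in W^*$ and $w\notin W^*$. Choose $a^*\in\{a,a'\}\setminus\{v\}$. If $s=a^*$, then $zwvs$ is a path of length $3$ from $z$ to $a^*$. If $s\ne a^*$, then $s$ has a neighbor $z'\in Z^*\setminus\{z,w,v\}$, and $zwvsz'a^*$ is a path of length $5$. In both cases the first edge $zw$ is disjoint from $W^*$. This contradicts the choice of $W$ if $a^*=a$, and the choice of $W'$ if $a^*=a'$.
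\end{proof}

\section{Large $C_4$-free subgraphs -- Proof of Theorems~\ref{thm:main} and~\ref{thm:colors}}\label{sec:subgraphs}

We use Hoeffding's inequality in the following form.

\begin{prop}[Hoeffding \cite{Ho}]\label{prop:tail}
If $Y$ is a sum of at most $k$ independent indicator variables and $\lambda>0$, then $\Pr(|Y-\E Y|\ge\lambda k)\le2\exp(-2\lambda^2k)$.
\end{prop}

The next lemma contains all that we need to know about light edges.

\begin{lem}\label{lem:light}
Let $e=xy$ be a light edge, and let
\[
D(e)=\{ys:s\in S(x,y)\}\cup\{xs:s\in S(y,x)\}.
\]
Then $|D(e)|\le(1-\eps)k$, and at most $4T^2$ paths of length $3$ from $x$ to $y$ contain no edge of $D(e)$.
\end{lem}

\begin{proof}
The first statement holds because $|D(e)|=h(e)$. Take a maximal family of internally vertex-disjoint paths of length $3$ from $x$ to $y$. As $e$ is not rich, these paths have fewer than $2T$ inner vertices altogether, and every path $xuvy$ passes through one of them. If $xuvy$ contains no edge of $D(e)$, then neither $\{u,y\}$ nor $\{v,x\}$ is heavy. So a given vertex plays the role of $u$ in fewer than $T$ such paths, and the role of $v$ in fewer than $T$.
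\end{proof}

\begin{proof}[\textbf{Proof of the lower bound in Theorem~\ref{thm:colors}}]
By repeated use of Theorem~\ref{thm:structure}, there are spanning subgraphs $G_0\subset G_1\subset\dots\subset G_n=G$ such that $G_0$ has no edges and each set $E_i=E(G_i)\setminus E(G_{i-1})$ is of one of two kinds:
\begin{itemize}
\item a closed star of $G_i$ with at most $k-1$ edges, whose members we call \emph{star edges};
\item a single light edge of $G_i$, which we call a \emph{single edge}.
\end{itemize}
We fix this sequence and the kind of each $E_i$. Put
\[
p=1-\frac1b,\qquad\delta=\frac{\eps}{20},\qquad q=\left\lfloor\left(1-\frac\eps2\right)pk\right\rfloor.
\]
Note that $p\ge\frac12$. Below, $o(1)$ denotes a quantity that tends to $0$ as $k\to\infty$, uniformly in $b$, in $G$ and in the edge under consideration.

Color the vertices independently and uniformly with $b$ colors, and call an edge \emph{active} if its ends have different colors. The edges of any one star are active independently, each with probability $p$. Pad every star $E_i$ to size $k-1$ with dummy edges, each of which is declared active with probability $p$, independently of everything else. Let $N_i$ be the number of active edges in the padded star. Write $\sigma$ for the outcome of all these random choices.

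We now build graphs $H_1,\dots,H_q$, initially without edges, by processing $E_1,\dots,E_n$ in order.
\begin{itemize}
\item Suppose that $E_i$ is a star and $N_i>0$. For each $j\le q$, choose an active edge of the padded star uniformly at random, and add it to $H_j$ unless it is a dummy. Given $\sigma$, all these choices are independent of each other and of the earlier steps.
\item Suppose that $E_i$ consists of an active single edge $e$. Call $j$ \emph{available} if $H_j+e$ is $C_4$-free. If at least $\delta k$ indices are available, choose one of them uniformly at random and add $e$ to the corresponding $H_j$.
\end{itemize}
In all other cases nothing is added. Each $H_j$ consists of active edges, so it is $b$-colorable. It also remains $C_4$-free. This is clear for a step of the second kind. A step of the first kind adds at most one edge of a closed star of $G_i$ to a subgraph of $G_{i-1}$, which cannot create a $C_4$.

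Let $\mu(e)$ be the expected number of graphs $H_j$ that contain the edge $e$. A padded star has an active edge with probability $1-b^{1-k}$, and by symmetry its $k-1$ edges are equally likely to be chosen. Hence
\begin{equation}\label{eq:star}
\mu(e)=\left(1-\frac1{b^{k-1}}\right)\frac q{k-1}\qquad\text{for every star edge }e.
\end{equation}

\begin{claim}\label{claim:single}
For every single edge $e$ we have $\mu(e)\ge p-o(1)$.
\end{claim}

\begin{proof}
Let $E_i=\{e\}$ and $e=xy$. Apply Lemma~\ref{lem:light} in $G_i$. Let $D=D(e)$, and let $\mathcal P$ be the set of paths of length $3$ from $x$ to $y$ in $G_i$ that contain no edge of $D$. Let $F$ consist of $D$ and the edges of the paths in $\mathcal P$. Then $F\subseteq E(G_{i-1})$ and $|F|\le k+12T^2$. Call $\sigma$ \emph{typical} if
\begin{enumerate}
\item[(a)] at most $(1-\eps)pk+\delta k$ edges of $D$ are active, and
\item[(b)] $N_t\ge q$ for every star $E_t$ that contains an edge of $F$.
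\end{enumerate}
The set $D$ is a union of at most two stars, so (a) fails with probability $o(1)$ by Proposition~\ref{prop:tail}, applied to each of them. Also $\E N_t-q\ge\eps k/4-1\ge\delta k$, so (b) fails with probability at most $2|F|\exp(-2\delta^2k)=o(1)$. Thus, with probability at least $p-o(1)$, the edge $e$ is active and $\sigma$ is typical. Condition on such a $\sigma$, and consider the moment when $e$ is processed. If $j$ is not available, then $H_j$ contains an edge of $D$ or a path of $\mathcal P$.

Suppose that $D$ contains $d_1$ active single edges and $d_2$ active star edges. The former lie in at most $d_1$ of the graphs $H_j$. By (b), each $H_j$ contains one of the latter with probability at most $d_2/q$, and these events are independent for different $j$. By Proposition~\ref{prop:tail} and (a), with probability $1-o(1)$ the number of graphs $H_j$ that contain an edge of $D$ is at most
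\[
d_1+d_2+\delta k\le(1-\eps)pk+2\delta k.
\]

Next fix $j$ and a path in $\mathcal P$. If two of its edges lie in the same set $E_t$, then the path is not contained in $H_j$. Otherwise its edges are processed in three different steps. Whatever happened before, each of them is added to $H_j$ with probability at most $1/(\delta k)$. For a single edge this follows from the rule of the process, and for a star edge it follows from (b), since $q\ge\delta k$. So the expected number of graphs $H_j$ that contain a path of $\mathcal P$ is at most
\[
q\cdot\frac{4T^2}{(\delta k)^3}\le\frac{4\cdot10^{16}}{\delta^3},
\]
which is an absolute constant. By Markov's inequality, this number is at most $\delta k$ with probability $1-o(1)$.

Therefore, with conditional probability $1-o(1)$, the number of available indices is at least
\[
q-(1-\eps)pk-3\delta k\ge\frac{\eps k}4-1-3\delta k\ge\delta k,
\]
and then $e$ is added to one of the graphs $H_j$.
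\end{proof}

We have $\frac q{k-1}\le p-\frac\eps4+o(1)$. So if $k$ exceeds a suitable absolute constant, Claim~\ref{claim:single} gives $\mu(e)\ge\frac q{k-1}$ for every single edge $e$. Together with \eqref{eq:star}, this yields
\[
\E\Biggl(\frac1q\sum_{j=1}^qe(H_j)\Biggr)=\frac1q\sum_{e\in E(G)}\mu(e)\ge\left(1-\frac1{b^{k-1}}\right)\frac{e(G)}{k-1}.
\]
Hence in some outcome one of the graphs $H_j$ has the required number of edges.
\end{proof}

For $b=2$, this bound and Theorem~\ref{thm:GMT} prove Theorem~\ref{thm:main}. To show that the bound is sharp for every $b$, we use the same construction as Gr\'osz, Methuku and Tompkins. An \emph{oriented hypergraph} is a hypergraph with a linear order on each hyperedge. Its girth is the length of a shortest Berge cycle, where two hyperedges with two common vertices form a cycle of length $2$.

\begin{prop}[{Gr\'osz, Methuku and Tompkins \cite[Proposition 3.7]{GMT}}]\label{prop:hypergraph}
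For all integers $u,b,g\ge2$ and every $\eta>0$, there is a nonempty $u$-uniform oriented hypergraph of girth greater than $g$ with the following property. Suppose that its vertices are colored with $b$ colors, and that color $i$ is used on a proportion $\alpha_i$ of them. Then every color sequence $(i_1,\dots,i_u)$ occurs on a proportion of the hyperedges that is within $\eta$ of $\alpha_{i_1}\cdots\alpha_{i_u}$.
\end{prop}

\begin{proof}[\textbf{Proof of the sharpness in Theorem~\ref{thm:colors}}]
Apply Proposition~\ref{prop:hypergraph} with $u=k-1+m$ and $g=2k$. In each hyperedge, join each of the first $k-1$ vertices to each of the last $m$, and call the resulting graph $G$. By the girth condition, these copies of $K_{k-1,m}$ are edge-disjoint, and every cycle of length at most $2k$ lies in one of them. So $G$ is $C_{2k}$-free.

Let $H$ be a spanning $C_4$-free subgraph of $G$ with a proper $b$-coloring. Consider one copy of $K_{k-1,m}$, and let $d_1,\dots,d_m$ be the degrees of its last $m$ vertices in the part of $H$ that lies in this copy. Since $H$ is $C_4$-free, $\sum_j\binom{d_j}2\le\binom{k-1}2$. As $d\le1+\binom d2$, the copy contains at most $\binom{k-1}2+|\{j:d_j>0\}|$ edges of $H$.

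We have $d_j=0$ whenever the corresponding vertex and the first $k-1$ vertices all have the same color. For a fixed $j$, the proportion of hyperedges in which this happens is at least
\[
\sum_{i=1}^b\alpha_i^k-\eta b^u\ge b^{1-k}-\eta b^u,
\]
by convexity. Summing over the hyperedges, we get
\[
\frac{e(H)}{e(G)}\le\frac{1-b^{1-k}+\eta b^u}{k-1}+\frac{k-2}{2m}.
\]
Choosing first $m$ large and then $\eta$ small brings the right-hand side arbitrarily close to $\frac{1-b^{1-k}}{k-1}$.
\end{proof}

\end{document}
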